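# The optimal Gromov–Tischler theorem for singular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a symplectic stratified space, compact or not, of dimension $n$ and local embedding dimension $e$. We characterize when $X$ has a smooth isosymplectic embedding in some complex projective space, and show that it then has one in $\mathbb{CP}^{\max(e,\,n+1)}$. If the embedding need only be continuous on $X$ and smooth on each stratum, integrality alone suffices and the target is $\mathbb{CP}^{n+1}$. Both dimensions are optimal. We also show, by an explicit plane curve, that integrality alone does not suffice in the smooth case. The embedding results follow from an approximation theorem for arbitrary closed subsets of manifolds and arbitrary symplectic targets.

## 1. Introduction

Dimensions are real. The Fubini–Study form $\Omega_{FS}$ is normalized so that a line has area $1$.

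### Previous results

Gromov [G1] and Tischler [T] proved that a closed symplectic manifold with integral class embeds isosymplectically in some $\mathbb{CP}^N$. For a manifold of dimension $n$, Gromov's h-principle gives $N=n+1$; see [G2, §3.4.2] and [EM, Ch. 12].

Mj and Sen [MS] consider a compact Whitney stratified subset $X$ of a manifold $M$, with a smooth 2-form $\omega$ defined near $X$ whose pull-back $\omega_S$ to each stratum $S$ is symplectic. The form $\omega$ need not be closed. They attach to it a class in $H^2(X;\mathbb R)$. Their main theorem [MS, Theorems 1.3 and 4.4] states that, if this class is integral, then $X$ embeds in some $\mathbb{CP}^N$ so that $\Omega_{FS}$ induces every $\omega_S$.

They give no bound on $N$, and their construction uses compactness. I know of no later improvement. The neighbourhood theorems of Karshon, Tukachinsky and Zimhony [KTZ] concern stratified subspaces that are already embedded.

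### New results

Let $X$ be a closed subset of a manifold $M$. Its *Zariski tangent space* at $x$ is
$$T_xX=\{u\in T_xM:\ dh(u)=0\text{ for all }h\in C^\infty(M)\text{ with }h|_X=0\}.$$
Its *embedding dimension* is $e=\max_x\dim T_xX$.

A map $f$ from $X$ to a manifold is *smooth* if it extends smoothly to a neighbourhood of $X$. It is an *immersion* if, in addition, $df$ is injective on every $T_xX$. It is a *smooth embedding* if it is also a homeomorphism onto its image.

We use Čech cohomology. Thus $H^*(X)$ is the direct limit of the cohomology of the neighbourhoods of $X$, and it equals singular cohomology if $X$ is Whitney stratified.

**Theorem 1.** *Let $X\subset M$ be a closed subset, not necessarily compact, partitioned into countably many submanifolds $S$ with symplectic forms $\omega_S$. Let $n=\max\dim S$ and let $e$ be the embedding dimension. The following are equivalent.*

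*(a) For some $N$, a smooth map $X\to\mathbb{CP}^N$ pulls $\Omega_{FS}$ back to $\omega_S$ on every $S$.*

*(b) There is a closed 2-form $\sigma$ near $X$, with integral class in $H^2(X;\mathbb R)$, that pulls back to $\omega_S$ on every $S$.*

*(c) There is a smooth embedding $X\to\mathbb{CP}^{\max(e,\,n+1)}$ that pulls $\Omega_{FS}$ back to $\omega_S$ on every $S$.*

If smoothness across the strata is not required, then neither $e$ nor an ambient form plays a role.

**Theorem 2.** *Let $X$ be a locally compact separable metric space with closed subsets $\emptyset=X^{-1}\subset X^0\subset\dots\subset X^n=X$. Suppose each $S_i=X^i\setminus X^{i-1}$ is empty or is a smooth $i$-manifold with a symplectic form $\omega_i$. The following are equivalent.*

*(a) Some $c\in H^2(X;\mathbb Z)$ restricts to $[\omega_i]\in H^2(S_i;\mathbb R)$ for every $i$.*

*(b) There is a topological embedding $f:X\to\mathbb{CP}^{n+1}$ that is smooth on each $S_i$ and satisfies $(f|_{S_i})^*\Omega_{FS}=\omega_i$.*

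Theorem 2 covers all the integral symplectic stratified spaces of [MS]; see §5.3. It also applies to the singular quotients of Sjamaar and Lerman [SL] when their class is integral. We do not claim that the image in Theorem 2 is Whitney regular.

**Theorem 3.** *For every even $n\ge2$ and every $e\ge n$, there is a compact Whitney stratified space with these invariants that satisfies Theorem 1(b) and has no smooth isosymplectic embedding in $\mathbb{CP}^N$ for $N<\max(e,n+1)$. The dimension in Theorem 2 is also optimal for every even $n\ge 2$.*

The closedness of $\sigma$ in Theorem 1(b) can always be arranged for conical or quasi-homogeneous singularities (Proposition 5.2). In general it cannot.

**Theorem 4.** *Let $C\subset\mathbb{CP}^2$ be the closure of the curve $t\mapsto(t^3,t^7+t^8)$. There is a smooth positive $(1,1)$-form $\omega$ on $\mathbb{CP}^2$ that makes $C$ an integral symplectic stratified space in the sense of [MS], and such that no smooth map from $C$ to a symplectic manifold induces $\omega$ on the regular part of $C$.*

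So the main theorem of [MS] needs an additional hypothesis when its embedding is smooth near $X$, as its proof asserts. Theorem 1 gives the necessary and sufficient hypothesis. Theorem 2 keeps the original hypothesis and asks for smoothness only on strata. In both cases compactness is removed and $N$ is optimal.

Theorems 1 and 2 come from a more general result. For a subset $A$ of a manifold, let $\dim A$ be the least $r$ such that $A$ lies in a countable union of submanifolds of dimension at most $r$, with $\dim\emptyset=-\infty$. For a 2-form $\omega$ near $X$, put
$$X_j=\{x\in X:\dim T_xX=j\},\qquad X_{j,k}=\{x\in X_j:\dim\ker(\omega|_{T_xX})=k\},$$
$$\nu(X,\omega)=\max_{j,k}\big(\dim X_{j,k}+j+\max(k,1)\big).$$

**Theorem 5.** *Let $X\subset M$ be any closed subset and $\omega$ any closed 2-form near $X$. Let $(W,\Omega)$ be a symplectic manifold with $\dim W\ge\nu(X,\omega)$, and fix a metric inducing its topology. Let $f_0:X\to W$ be a proper continuous map with $f_0^*[\Omega]=[\omega]$ in $H^2(X;\mathbb R)$, and let $\delta:X\to(0,\infty)$ be continuous.*

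*Then there is a proper smooth embedding $f:X\to W$ with $f^*\Omega=\omega$ on every $T_xX$. It is joined to $f_0$ by a homotopy that keeps each $x$ at distance less than $\delta(x)$ from $f_0(x)$.*

When $X$ is a symplectic manifold, Theorem 5 is a case of Gromov's h-principle, and only that case is used for Theorem 2. The new content of Theorem 5 is the singular case.

### Method

As in the work of Gromov, Tischler and Mj–Sen, which goes back to Nash, we write the error $\omega-f^*\Omega$ as a sum of terms $dp\wedge dq$ and correct one term at a time. The usual correction twists $f$ in a symplectic normal plane. In the optimal dimension such a plane may not exist, because $df(T_xX)$ can be Lagrangian.

Instead, we extend $q$ to a Hamiltonian on $W$ and let $f(x)$ flow for time $p(x)$. By the standard suspension formula for Hamiltonian flows, this adds exactly $dp\wedge dq$. For a generic extension the new map is an immersion, provided the new form has few null directions. We then arrange that all intermediate forms have few null directions.

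## 2. Preliminaries

Manifolds are second countable and have no boundary. In §§2–4, $X$ is closed in $M$, $\dim M=m$ and $\dim W=2N$.

Smoothness of a map $X\to W$ is a local condition, by partitions of unity and a tubular neighbourhood of $W$ in a Euclidean space. The restriction of $df$ to $T_xX$ does not depend on the extension of $f$. We say that two forms are equal *on $TX$* if they agree on every $T_xX$.

**Local model.** Let $x\in X_j$. Choose $m-j$ functions that vanish on $X$ and have independent differentials at $x$. Near $x$, their common zero set is a $j$-dimensional submanifold $Z$ containing $X$, and their differentials cut out a smooth rank $j$ subbundle $E\subset TM$. For $y\in X$ near $x$ we have
$$T_yX\subset T_yZ=E_y,$$
with equality exactly when $y\in X_j$.

It follows that $\dim T_xX$ is upper semicontinuous, that $X_j$ is locally closed, and that $\dim X_j\le j$. An immersion of $X$ extends near $x$ to an embedding of $Z$, so it is locally injective. A proper injective immersion is a smooth embedding.

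**Lemma 2.1.** *Let $f:X\to W$ be a smooth embedding, $K\subset X$ compact, and $B\supset f(K)$ open.*

*(i) If $q$ is a smooth function on $X$ supported in $K$, then $q=Q\circ f$ for some $Q\in C_c^\infty(B)$.*

*(ii) If $x\in K\cap X_j$, there are $2N-j$ functions in $C_c^\infty(B)$ that vanish on $f(X)$ and have independent differentials at $f(x)$.*

*Proof.* Let $x\in K\cap X_j$, and shrink $Z$ so that $f$ embeds it. Since $f|_X$ is a homeomorphism onto its image, $f(x)$ has a coordinate neighbourhood $O\subset B$ such that $f(X)\cap O\subset f(X\cap Z)$ and $f(Z)\cap O$ is defined by the vanishing of $2N-j$ coordinates. Multiplying these coordinates by a cut-off function proves (ii).

Extending from $f(Z)\cap O$, we get $Q_O\in C^\infty(O)$ with $Q_O\circ f=q$ on $X\cap f^{-1}(O)$. Cover $f(K)$ by finitely many such $O$, and choose $\chi_O\in C_c^\infty(O)$ with sum $1$ on $f(K)$. Then $Q=\sum\chi_OQ_O$ proves (i). ∎

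For a smooth 2-form $\sigma$ near $X$, define its sets of null directions in the projectivized tangent bundle:
$$\mathcal K_j(\sigma)=\{[u]\in\mathbb P(TM):\ u\in T_xX,\ x\in X_j,\ \sigma(u,T_xX)=0\}.$$
By the local model these sets are locally closed. Call $\sigma$ **thin** if
$$\dim\mathcal K_j(\sigma)<2N-j\quad\text{for all }j.$$
Thinness depends only on the values of $\sigma$ on $TX$. If a form agrees at each point with one of countably many thin forms, then it is thin.

**Lemma 2.2.** *If $2N\ge\nu(X,\omega)$, then $\omega$ is thin, and*
$$\dim X_j<2N-j\ \text{ for all }j,\qquad 2\dim X<2N.\tag{1}$$

*Proof.* The first inequality follows from the definition of $\nu$. The second follows from the first and $\dim X_j\le j$.

Near $x\in X_{j,k}$, choose a rank $j-k$ subbundle of $E$ on which $\omega$ is nondegenerate. Its $\omega$-orthogonal complement in $E$ is a smooth bundle of rank $k$, and it equals $\ker(\omega|_{T_yX})$ at nearby points $y\in X_{j,k}$. Hence the part of $\mathcal K_j(\omega)$ over $X_{j,k}$ has dimension at most $\dim X_{j,k}+k-1<2N-j$. ∎

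## 3. Hamiltonian shears

Throughout this section we assume (1), and we fix open sets $U\subset M$ and $B\subset W$.

A **move** is a homotopy of maps $X\to W$ that is stationary outside a compact subset of $U\cap X$ and maps $U\cap X$ into $B$ at all times. Moves can be concatenated, and they preserve properness.

For $Q\in C_c^\infty(W)$, define $\xi_Q$ by $\Omega(\xi_Q,\cdot)=dQ$, and let $\phi_Q^t$ be its flow.

Let $f:X\to W$ be a proper smooth embedding with $f(U\cap X)\subset B$, and let $p,q\in C_c^\infty(U)$. By Lemma 2.1, choose $Q\in C_c^\infty(B)$ with $Q\circ f=q$ on $X$. The **shear** of $f$ is
$$g(x)=\phi_Q^{p(x)}(f(x)).$$
Replacing $p$ by $sp$, $0\le s\le1$, gives a move from $f$ to $g$.

The flow preserves $\xi_Q$, so for $u\in T_xX$,
$$dg(u)=d\phi_Q^{p(x)}\big(df(u)+dp(u)\,\xi_Q(f(x))\big).\tag{2}$$
The flow also preserves $\Omega$, and $\Omega(\xi_Q,df(u))=dq(u)$. Therefore
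$$g^*\Omega=f^*\Omega+dp\wedge dq\quad\text{on }TX.\tag{3}$$

**Lemma 3.1.** *Fix $f$, $Q$ and a finite-dimensional subspace $\mathcal A\subset C_c^\infty(U)$. For all sufficiently small $p\in\mathcal A$, the shear is a proper smooth embedding.*

*Proof.* The shears $g_p$ depend smoothly on $p$ and equal $f$ outside a fixed compact set $K\subset X$. Apply the stability of embeddings to a small closed ball in $Z$. This shows that each point of $K$ has a neighbourhood on which $g_p$ is an injective immersion for all small $p$. By compactness, $g_p$ is an immersion for small $p$.

Suppose $g_{p_i}(x_i)=g_{p_i}(y_i)$ with $x_i\ne y_i$ and $p_i\to0$. We may assume $x_i\in K$. By properness, after passing to a subsequence, $x_i\to x$ and $y_i\to y$ with $f(x)=f(y)$. So $x=y$, contradicting the local injectivity just established. ∎

A large shear can create double points. The following adaptation of the usual general position argument removes them without changing the induced form.

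**Lemma 3.2.** *Let $g:X\to W$ be a proper immersion with $g(U\cap X)\subset B$. Suppose $g$ is injective on $X\setminus K$, where $K\subset U\cap X$ is compact. Then a move takes $g$ to a proper smooth embedding $g'$ with $g'^*\Omega=g^*\Omega$ on $TX$.*

*Proof.* Since $g$ is proper and locally injective, the set
$$D=\{(x,y)\in K\times X:\ x\ne y,\ g(x)=g(y)\}$$
is compact.

For $(x,y)\in D$, choose an open neighbourhood $V$ of $x$ in $X$ such that $\overline V\subset U$ is compact and $g|_{\overline V}$ is injective. Then $y\notin\overline V$ and $g(x)\notin g(\partial V)$. Choose $2N$ compactly supported functions $H$ on $W$, with supports disjoint from $g(\partial V)$, whose Hamiltonian fields span $T_{g(x)}W$.

Each pair $(V,H)$ defines a continuous vector field $\zeta$ along $g$, equal to $\xi_H\circ g$ on $V$ and to zero elsewhere. By compactness of $D$, there are finitely many pairs $(V_i,H_i)$, $1\le i\le l$, such that
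$$\text{the vectors }\zeta_i(x)-\zeta_i(y)\text{ span }T_{g(x)}W\text{ for every }(x,y)\in D.\tag{4}$$

For small $t\in\mathbb R^l$, define $g_t$ by starting from $g$ and performing $l$ operations in order. The $i$-th operation composes the current map with $\phi_{H_i}^{t_i}$ on $V_i$ and leaves it unchanged elsewhere.

Every point of $X$ has a relatively compact neighbourhood $O$ on which $g$ is injective and such that, for each $i$,
$$O\subset V_i,\quad\text{or}\quad O\cap V_i=\emptyset,\quad\text{or}\quad g(\overline O)\cap\operatorname{supp}H_i=\emptyset.$$
For small $t$, only operations of the first kind affect $O$. So $g_t=\Psi_t\circ g$ on $O$, where $\Psi_t$ is a smooth family of symplectomorphisms.

Finitely many such sets $O$ cover the compact set $K'=K\cup\bigcup\overline{V_i}$, and $g_t=g$ outside $K'$. Hence, for small $t$, the maps $g_t$ form a smooth family of immersions, satisfy $g_t^*\Omega=g^*\Omega$ on $TX$, and are injective on each of these sets $O$. The homotopy $s\mapsto g_{st}$ is a move.

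Every pair of distinct points identified by $g_t$ has a member in $K'$. By properness and the uniform local injectivity, as $t\to0$ these pairs approach $D$, up to order. By (4), the map
$$(x,y,t)\mapsto(g_t(x),g_t(y))$$
is therefore transverse to the diagonal, using the $t$-derivatives alone, at all such pairs with $t$ small.

Cover $X$ by countably many submanifolds of dimension at most $\dim X$, and use local smooth extensions of this map. We find that the set of triples $(x,y,t)$ with $x\ne y$, $g_t(x)=g_t(y)$ and $t$ small has dimension at most $2\dim X+l-2N<l$. Its projection to $\mathbb R^l$ has measure zero. Take $g'=g_t$ for a small $t$ outside this projection. ∎

The next proposition is the main step. It places no restriction on the size of $p$ and $q$.

**Proposition 3.3.** *Let $f$ be a proper smooth embedding with $f(U\cap X)\subset B$, and let $p,q\in C_c^\infty(U)$. If $\sigma=f^*\Omega+dp\wedge dq$ is thin, then a move takes $f$ to a proper smooth embedding that induces $\sigma$ on $TX$.*

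*Proof.* Let $K=X\cap(\operatorname{supp}p\cup\operatorname{supp}q)$, and let $L\subset B$ be a compact neighbourhood of $f(K)$. The set
$$\mathcal Q=\{Q\in C^\infty(W):\ \operatorname{supp}Q\subset L,\ Q\circ f=q\text{ on }X\}$$
is nonempty by Lemma 2.1. It is a closed affine subspace of a Fréchet space, so it is a Baire space. By (3) and Lemma 3.2, it suffices to find $Q\in\mathcal Q$ whose shear $g$ is an immersion.

Suppose $dg(u)=0$, where $0\ne u\in T_xX$ and $x\in X_j$. Since $df(u)\neq0$, formula (2) gives $dp(u)\ne0$ and
$$\xi_Q(f(x))=-\frac{df(u)}{dp(u)}.\tag{5}$$
Moreover, $u$ is a null vector of $g^*\Omega=\sigma$ on $T_xX$. Thus $[u]$ belongs to
$$A_j=\{[u]\in\mathcal K_j(\sigma):\ dp(u)\ne0\}.$$
The set $A_j$ does not depend on $Q$. It lies over $K$, is locally closed, and has dimension less than $c=2N-j$.

By Lemma 2.1(ii), $A_j$ is a countable union of compact sets $A$ with the following property. There are functions $R_1,\dots,R_c$, supported in $L$ and vanishing on $f(X)$, whose Hamiltonian fields are independent at $f(x)$ for every base point $x$ of $A$.

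Let $\mathcal Q_A$ be the set of $Q\in\mathcal Q$ for which (5) holds at some $[u]\in A$. It is closed because $A$ is compact. We show that it has empty interior.

Fix $Q\in\mathcal Q$. For $t\in\mathbb R^c$, the function $Q+\sum t_iR_i$ lies in $\mathcal Q$. It satisfies (5) at $[u]$ exactly when
$$\sum_i t_i\,\xi_{R_i}(f(x))=-\frac{df(u)}{dp(u)}-\xi_Q(f(x)).$$
Project this equation orthogonally onto the span of the $\xi_{R_i}(f(x))$, using any Riemannian metric. We get $t=G([u])$, where $G$ is a smooth map to $\mathbb R^c$ defined near $A$ in $\mathbb P(TM)$. Since $\dim A<c$, the set $G(A)$ has measure zero. So there are arbitrarily small $t$ with $Q+\sum t_iR_i\notin\mathcal Q_A$.

By Baire's theorem, some $Q$ avoids all the countably many sets $\mathcal Q_A$, for all $j$. Its shear is an immersion. ∎

The last proposition of this section will make the intermediate forms thin.

**Proposition 3.4.** *Suppose $U$ lies in a coordinate chart. Let $f$ be a proper smooth embedding with $f(U\cap X)\subset B$, let $p,q\in C_c^\infty(U)$, and let $\sigma$ be any thin form on $M$. Then there are $p',q'\in C_c^\infty(U)$ and a move from $f$ to a proper smooth embedding $f'$ such that $\sigma-dp'\wedge dq'$ is thin and*
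$$f'^*\Omega+dp'\wedge dq'=f^*\Omega+dp\wedge dq\quad\text{on }TX.$$

*Proof.* Choose a nonnegative $\chi\in C_c^\infty(U)$ equal to $1$ near $\operatorname{supp}p\cup\operatorname{supp}q$. Let $\mathcal A$ be the finite-dimensional space of products of $\chi$ with affine functions of the coordinates. Where $\chi(x)>0$, the map $\mathcal A\to T_x^*M$, $a\mapsto da_x$, is onto. Where $\chi(x)=0$, the differentials of $p$, $q$ and every $a\in\mathcal A$ vanish.

For $(a,b)\in\mathcal A^2$, put
$$p'=p+a,\qquad q'=q+b,\qquad\tau=\sigma-dp'\wedge dq'.$$
We claim that $\tau$ is thin for almost every $(a,b)$. We have
$$\iota_u\tau=\iota_u\sigma-dp'(u)\,dq'+dq'(u)\,dp'.\tag{6}$$
A direction in $\mathcal K_j(\tau)$ with $dp'(u)=dq'(u)=0$ therefore lies in $\mathcal K_j(\sigma)$, which has dimension less than $2N-j$.

For the other directions, cover $X_j$ by countably many submanifolds $S$ of dimension at most $\dim X_j$, each contained in the domain of a rank $j$ bundle $E$ from the local model. Let $\mathcal O\subset\mathbb P(E|_S)\times\mathcal A^2$ be the open set where $(dp'(u),dq'(u))\ne(0,0)$, and let $\ell$ be the tautological line bundle. The rule $u\mapsto\iota_u\tau|_E$ defines a section over $\mathcal O$ of $\operatorname{Hom}(\ell,(E/\ell)^*)$, a bundle of rank $j-1$.

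This section is transverse to zero. Indeed, suppose $dp'(u)\ne0$. Then $\chi(x)>0$. Vary $b$ in a direction $\dot b$ with $d\dot b(u)=0$. By (6), the variation of $\iota_u\tau|_E$ is $-dp'(u)\,d\dot b|_E$, which can be any element of $(E/\ell)^*$. If $dq'(u)\ne0$, vary $a$ instead.

By Sard's theorem, for almost every $(a,b)$ the corresponding slice of the zero set is empty or is a manifold of dimension
$$(\dim S+j-1)-(j-1)=\dim S<2N-j.$$
These slices contain all the remaining directions of $\mathcal K_j(\tau)$. This proves the claim.

We now choose $a$ and $b$ in turn. By (3), Lemma 3.1 and Fubini's theorem, there is a small $a$ with two properties:

- a shear takes $f$ to a proper smooth embedding $\tilde f$ with $\tilde f^*\Omega=f^*\Omega-da\wedge dq$ on $TX$;
- $\tau$ is thin for almost every $b$.

Fix this $a$, and apply Lemma 3.1 to $\tilde f$ with a Hamiltonian extending $p'$. We obtain a small $b$ for which $\tau$ is thin, and a proper smooth embedding $f'$ with $f'^*\Omega=\tilde f^*\Omega+db\wedge dp'$ on $TX$. The required identity follows from
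$$dp'\wedge dq'=dp\wedge dq+da\wedge dq+dp'\wedge db.\qquad∎$$

## 4. Proof of Theorem 5

By Lemma 2.2, $\omega$ is thin and (1) holds.

**Step 1. Covers of $W$.** Since $f_0$ is proper, $\delta$ has a positive lower bound on the preimage of each compact set. So there is a locally finite cover $\mathcal V$ of $W$ by relatively compact open sets such that $\operatorname{diam}V<\delta(x)$ whenever $f_0(x)\in V\in\mathcal V$.

Call a homotopy *$\mathcal V$-small* if the track of each point lies in one member of $\mathcal V$. A $\mathcal V$-small homotopy starting at $f_0$ satisfies the distance bound in the theorem. Its end map is proper, because a compact subset of $W$ meets only finitely many members of $\mathcal V$.

Put $r=m(m+1)$. By paracompactness, choose open covers $\mathcal V_0,\dots,\mathcal V_{2r+1}=\mathcal V$, each a star refinement of the next. This means that for each $V\in\mathcal V_s$, the union of the members of $\mathcal V_s$ meeting $V$ lies in a member of $\mathcal V_{s+1}$.

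**Step 2. A smooth embedding.** Extend $f_0$ continuously to a neighbourhood of $X$, and approximate the extension by a smooth map in the fine $C^0$ topology. We perturb this map using the jet and multijet transversality theorems [GG, Ch. II, §4].

Cover each $X_j$ by countably many submanifolds $S$ with bundles $E$, as in Proposition 3.4. The noninjective linear maps $\mathbb R^j\to\mathbb R^{2N}$ form a finite union of submanifolds of codimension at least $2N-j+1>\dim S$. So the differential of a generic map is injective on $E|_S$ for every $S$. Since $2\dim X<2N$, a generic map is also injective on $X$.

We obtain a smooth map $F$, defined near $X$, whose restriction to $X$ is an injective immersion joined to $f_0$ by a $\mathcal V_0$-small homotopy. So $F|_X$ is a proper smooth embedding. By the cohomological hypothesis, after replacing $M$ by a smaller neighbourhood of $X$ we have
$$\omega-F^*\Omega=d\alpha\quad\text{on }M.$$

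**Step 3. Decomposing the error.** Choose a locally finite cover $\mathcal U$ of $M$ by relatively compact open sets such that:

- each $U\in\mathcal U$ lies in a coordinate chart;
- each $F(U)$ lies in a member of $\mathcal V_0$;
- $\mathcal U$ is the union of $m+1$ families, each consisting of pairwise disjoint sets.

For example, take a sufficiently fine triangulation. Use the open stars of the barycentres in its barycentric subdivision, grouped by the dimension of the original simplex.

A partition of unity and cut-off coordinate functions give
$$\alpha=\sum_{U\in\mathcal U}\sum_{l=1}^m p_{U,l}\,dq_{U,l},\qquad p_{U,l},q_{U,l}\in C_c^\infty(U).$$
Group the terms by family and by $l$, and relabel. Then
$$\omega-F^*\Omega=\theta_1+\dots+\theta_r,\qquad\theta_i=\sum_{U\in\mathcal U_i}dp_{i,U}\wedge dq_{i,U},$$
where each $\mathcal U_i\subset\mathcal U$ consists of pairwise disjoint sets.

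**Step 4. Rounds of moves.** We modify $F|_X$ in $2r$ rounds. In one round we enumerate a family $\mathcal U_i$ and perform one move for each of its members $U$ in turn. Each move starts and ends at a proper smooth embedding. We first check that such rounds are well defined and remain small.

We maintain the following statement.

> $(C_s)$ After $s$ rounds, the current map is a proper smooth embedding. For every $U\in\mathcal U$, the entire homotopy from $f_0$ to the current map sends $U\cap X$ into a single member $B_U$ of $\mathcal V_{s+1}$.

Statement $(C_0)$ follows from Steps 2 and 3 by star refinement. Assume $(C_s)$, and in the next round use the pair $(U,B_U)$ for the move belonging to $U$. This is allowed because earlier moves of the same round do not change the map on $U\cap X$.

The family $\mathcal U_i$ is locally finite. Hence, near any two given points of $X$, the sequence of embeddings in the round is eventually constant. Its limit is therefore a smooth injective immersion.

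The moves of the round have disjoint supports, so they combine into a single homotopy, which is $\mathcal V_{s+1}$-small. Star refinement gives the second assertion of $(C_{s+1})$. By Step 1 the limit map is proper, which gives the first.

**Step 5. The first $r$ rounds.** Put $\sigma_r=\omega$, which is thin. For $i=r,r-1,\dots,1$, perform a round on $\mathcal U_i$. For each $U\in\mathcal U_i$, apply Proposition 3.4 to the current embedding, the functions $p_{i,U},q_{i,U}$ and the thin form $\sigma_i$. Put
$$\theta_i'=\sum_{U\in\mathcal U_i}dp'_{i,U}\wedge dq'_{i,U},\qquad\sigma_{i-1}=\sigma_i-\theta_i'.$$
At each point, $\sigma_{i-1}$ agrees with $\sigma_i$ or with one of the thin forms $\sigma_i-dp'_{i,U}\wedge dq'_{i,U}$. So $\sigma_{i-1}$ is thin, and the construction can continue.

This round adds $\theta_i-\theta_i'$ to the induced form. After all $r$ rounds, the induced form on $TX$ is
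$$F^*\Omega+\sum_i\theta_i-\sum_i\theta_i'=\omega-\sum_i\theta_i'=\sigma_0.$$

**Step 6. The last $r$ rounds.** For $i=1,\dots,r$, perform a round on $\mathcal U_i$, using Proposition 3.3 to add the terms $dp'_{i,U}\wedge dq'_{i,U}$ one at a time. Each form to be induced agrees at every point with $\sigma_{i-1}$ or $\sigma_i$. It is therefore thin, so the proposition applies. The round changes the induced form from $\sigma_{i-1}$ to $\sigma_i$.

The final map induces $\sigma_r=\omega$ on $TX$. By $(C_{2r})$, it is a proper smooth embedding joined to $f_0$ by a $\mathcal V$-small homotopy. ∎

## 5. Embeddings in projective space

**Lemma 5.1.** *Let $X$ be a locally compact separable metric space of covering dimension at most $n$. Let $c\in H^2(X;\mathbb Z)$ and $N\ge n+1$. Then there are a connected open set $W\subset\mathbb{CP}^N$ and a proper continuous map $f_0:X\to W$ that pulls the hyperplane class back to $c$.*

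*Proof.* Put $s=\lfloor n/2\rfloor$. The class $c$ comes from the nerve of an open cover, which can be taken to have dimension at most $n$. Since $\mathbb{CP}^\infty=K(\mathbb Z,2)$, cellular approximation shows that $c$ is induced by a map $x\mapsto[z(x)]\in\mathbb{CP}^s$.

Choose a continuous $\lambda:X\to(0,1]$ tending to zero at infinity. Since $2s+1\le N$, we can define
$$f_0(x)=[z(x):\lambda(x)z(x):0:\dots:0]\in W=\mathbb{CP}^N\setminus\mathbb{CP}^s.$$
This map is proper, because $f_0(x)$ approaches $\mathbb{CP}^s$ as $x\to\infty$. In $\mathbb{CP}^N$ it is homotopic to $[z]$. ∎

The spaces in Theorems 1 and 2 are countable unions of compact subsets of manifolds of dimension at most $n$. By the countable sum theorem, they have covering dimension at most $n$.

### 5.1. Proof of Theorem 1

Clearly (c) implies (a). To see that (a) implies (b), pull $\Omega_{FS}$ back by a smooth extension of the map.

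Assume (b), and define $X_{j,k}$ using $\sigma$. Let $x\in S\cap X_{j,k}$. The subspace $T_xS\subset T_xX$ is symplectic, so it meets $\ker(\sigma|_{T_xX})$ trivially. Thus $\dim S\le j-k$, and so $\dim X_{j,k}\le\min(n,j-k)$. Consequently
$$\nu(X,\sigma)\le\max(2e,\ n+e+1)\le2\max(e,n+1).$$
Lemma 5.1 and Theorem 5, with $N=\max(e,n+1)$, give (c). ∎

The same argument treats degenerate forms. Let $X$ be any closed set of dimension $n$ and embedding dimension $e\ge1$. Then $\nu\le n+2e$, so every closed integral 2-form near $X$ is induced on $TX$ by a smooth embedding in $\mathbb{CP}^N$ whenever $N\ge e+n/2$.

### 5.2. Proof of Theorem 2

If (b) holds, the pull-back of the hyperplane class satisfies (a).

Assume (a). Take $f_0:X\to W\subset\mathbb{CP}^{n+1}$ from Lemma 5.1, and give $W$ a complete Riemannian metric. A continuous map at bounded distance from a proper map is then proper.

Suppose inductively that $g:X\to W$ is proper, homotopic to $f_0$, injective on $X^{i-1}$, and smooth and isosymplectic on $S_l$ for all $l<i$. Then $Y=g(X^{i-1})$ is closed in $W$ and is a finite union of submanifolds of dimension less than $i$. On $S_i$ put
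$$\delta(x)=\min\big(\tfrac12,\operatorname{dist}(x,X^{i-1})\big),$$
with $\delta=\frac12$ if $X^{i-1}$ is empty.

By smoothing and transversality, a homotopy moving each $x$ less than $\delta(x)$ takes $g|_{S_i}$ to a smooth map $g'$ that misses $Y$. Together with $g|_{X^{i-1}}$, the map $g'$ defines a continuous proper map $X^i\to W$. The preimage of $W\setminus Y$ under this map is exactly $S_i$. Hence $g':S_i\to W\setminus Y$ is proper.

We have $g'^*[\Omega_{FS}]=[\omega_i]$ and $\nu(S_i,\omega_i)\le 2i+1\le\dim W$. By Theorem 5, a further homotopy moving each $x$ less than $\delta(x)$ takes $g'$ to an isosymplectic embedding $S_i\to W\setminus Y$.

By the choice of $\delta$, the combined homotopy extends continuously to $X^i$, stationary on $X^{i-1}$. Its end map is injective on $X^i$.

It remains to extend the homotopy to $X$. Together with $g$, it defines a map on the closed set $(X\times\{0\})\cup(X^i\times[0,1])$. Since $W$ is a manifold, this extends to a map $H$ on a neighbourhood of that set. Shrink the neighbourhood so that $\operatorname{dist}(H(x,t),g(x))<1$ on it. It contains $O\times[0,1]$ for some open $O\supset X^i$.

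Choose a continuous $u:X\to[0,1]$ equal to $1$ on $X^i$ and to $0$ outside $O$. Then $x\mapsto H(x,u(x))$ is proper and homotopic to $g$, and it completes the inductive step.

After step $n$ we have a proper injective map $X\to W$, which is the required topological embedding. ∎

### 5.3. Comparison with the hypotheses of Mj and Sen

The class used in [MS] is $[\Pi^*\omega]$, where $\Pi$ is a compression map homotopic to the identity. On a stratum $S$, the map $\Pi$ is the identity outside thin tubes around the lower strata. The inclusion of this complement in $S$ is a homotopy equivalence. So their class restricts to $[\omega_S]$ on $S$, and their integrality hypothesis implies Theorem 2(a) for the filtration by skeleta.

If a closed form $\sigma$ agrees with $\omega$ on all strata, their class is $[\sigma]$. For their integral spaces, condition (b) of Theorem 1 therefore asks only that such a $\sigma$ exist. The following standard argument supplies it in many cases; compare [DJZ].

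**Proposition 5.2.** *Let $X\subset M$ be a closed stratified subset. Suppose each point of $X$ is the centre of a coordinate ball in which every stratum is preserved by dilations*
$$D_t(y)=(t^{w_1}y_1,\dots,t^{w_m}y_m),\qquad0<t\le1,$$
*with positive integer weights. Then every smooth 2-form near $X$ that is closed on each stratum agrees on all strata with a closed form near $X$.*

*Proof.* Let $\mathcal E^\bullet$ be the complex of sheaves on $X$ of germs of smooth forms on $M$. Let $\mathcal N^\bullet$ be the subcomplex of forms that pull back to zero on every stratum.

The map $(t,y)\mapsto D_t(y)$ is smooth for $0\le t\le1$ and contracts the ball to its centre. Its homotopy operator preserves $\mathcal N^\bullet$, because $D_t$ preserves the strata for $t>0$. Hence both $\mathcal E^\bullet$ and $\mathcal E^\bullet/\mathcal N^\bullet$ are fine resolutions of the constant sheaf $\mathbb R$.

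The quotient map is thus surjective on global sections and induces an isomorphism on their cohomology. So the given form equals $\sigma_0+d\beta$ modulo $\mathcal N^2$, with $\sigma_0$ closed. Take $\sigma=\sigma_0+d\beta$. ∎

This class contains the conical stratified spaces of [KTZ]. For all these spaces, the smooth embedding asserted in [MS, Theorem 1.3] exists, with $N=\max(e,n+1)$.

## 6. Optimality: proof of Theorem 3

**The case $e=n$.** This is the self-intersection argument used by Van de Ven [V] for abelian varieties. Write $n=2s$. Give the torus $T^n$ an integral linear symplectic form $\omega$ with
$$D=\int_{T^n}\omega^s>\binom{n+1}{s}.$$
Suppose it embeds isosymplectically in $\mathbb{CP}^n$. Its self-intersection number is then $D^2$.

Its tangent bundle is trivial as a complex bundle, so its normal bundle has total Chern class $(1+[\omega])^{n+1}$. The Euler number of the normal bundle is therefore $\binom{n+1}{s}D\ne D^2$, a contradiction. This excludes all $N\le n$, and it also proves that Theorem 2 is optimal.

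**The case $e>n$.** We construct a space for which one Zariski tangent space, of dimension $e$, must have isotropic image.

A constant 2-form on $\mathbb R^e=\mathbb R^n\times\mathbb R^{e-n}$ that vanishes on the graph of every linear map $\mathbb R^n\to\mathbb R^{e-n}$ vanishes on an open set of 2-planes, so it is zero. By finite-dimensionality, there are linear maps $A_1,\dots,A_l$, with graphs $P_1,\dots,P_l$, such that
$$\text{a 2-form on }\mathbb R^e\text{ that vanishes on every }P_i\text{ is zero.}\tag{7}$$
In particular, the $P_i$ span $\mathbb R^e$.

Choose pairwise disjoint closed balls in the unit sphere of $\mathbb R^n$, one for each $i$. Choose a smooth map from the sphere to $\mathbb R^{e-n}$ that equals $A_i$ on the $i$-th ball. Extend it to a positively homogeneous map of degree one on $\mathbb R^n$. After multiplying by a cut-off function equal to $1$ near the origin, regard it as a continuous map $G:T^n\to\mathbb R^{e-n}$ that is smooth away from $0$.

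Let $X\subset M=T^n\times\mathbb R^{e-n}$ be the graph of $G$, with strata $v=(0,0)$ and $X\setminus\{v\}$. Near $v$ it is a cone, so secants from $v$ are tangent to it, and the stratification is Whitney regular. Each $P_i$ is the tangent space of $X$ along a ray ending at $v$. By continuity $P_i\subset T_vX$. Hence $T_vX=\mathbb R^e$, and the embedding dimension is $e$.

Let $\kappa:T^n\to T^n$ be a smooth radial modification of the identity that equals $y\mapsto|y|^2y$ near $0$ and restricts to a diffeomorphism of $T^n\setminus\{0\}$. Let $\sigma$ be the pull-back of $\kappa^*\omega$ to $M$. It is closed, integral, symplectic on $X\setminus\{v\}$, and zero at $v$.

Let $f:X\to(W,\Omega)$ be a smooth embedding in any symplectic manifold, inducing $\sigma$ on $X\setminus\{v\}$. By continuity along the rays, $(f^*\Omega)_v$ vanishes on every $P_i$. By (7) it is zero. So $df(T_vX)$ is an isotropic subspace of dimension $e$, and
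$$\dim W\ge2e=2\max(e,n+1).\qquad∎$$

## 7. The plane curve: proof of Theorem 4

The example rests on the existence of non-exact holomorphic differentials on branches that are not quasi-homogeneous, a phenomenon due to Zariski [Z]; see also Reiffen [R]. We compute everything needed directly.

Let $\gamma(t)=(t^3,t^7+t^8)$ in an affine chart with coordinates $(x,y)$. Stratify the irreducible curve $C$ by its finitely many singular points and its regular part. This is a Whitney stratification, since secants and tangents along each branch at a singular point have the same limit.

Put $\eta=3x\,dy-7y\,dx$, so that
$$\gamma^*\eta=3t^{10}\,dt.$$
Choose a nonnegative $\chi\in C_c^\infty(\mathbb C^2)$ equal to $1$ near the origin. For $c>0$, set
$$\omega=c\,(\Omega_{FS}+i\chi\,\eta\wedge\bar\eta).$$
This is a smooth positive $(1,1)$-form on $\mathbb{CP}^2$, so it restricts to an area form on the regular part of $C$. Its class in $H^2(C;\mathbb R)\cong\mathbb R$ is linear in $c$, so we can choose $c>0$ to make the class integral.

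We now construct a linear functional that separates $\omega$ from all closed forms. For a polynomial 1-form $\beta=\sum\beta_at^a\,dt$, define
$$L(\beta)=\sum_a\lambda_a\beta_a,\qquad\lambda_9=-\tfrac1{10},\quad\lambda_{10}=\tfrac1{11},\quad\lambda_a=0\text{ otherwise}.$$
For a polynomial $h(t)$, the number $L(dh)$ is the coefficient of $t^{11}$ in $h$ minus the coefficient of $t^{10}$.

The monomial $x^ay^b$ pulls back to $t^{3a+7b}(1+t)^b$. The only such pull-back containing $t^{10}$ or $t^{11}$ is that of $xy$, namely $t^{10}+t^{11}$. Therefore
$$L(d(A\circ\gamma))=0\ \text{ for all }A\in\mathbb C[x,y],\qquad L(\gamma^*\eta)=\tfrac3{11}.\tag{8}$$

For a smooth complex 2-form $G\,dt\wedge d\bar t$ near $0\in\mathbb C$, where $G$ has Taylor series $\sum G_{ab}t^a\bar t^{\,b}$, define
$$\Lambda(G\,dt\wedge d\bar t)=\sum_{a,b}\lambda_a\lambda_bG_{ab}.$$
For holomorphic polynomial 1-forms $\beta_1,\beta_2$ we have
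$$\Lambda(\beta_1\wedge\bar\beta_2)=L(\beta_1)\,\overline{L(\beta_2)}.\tag{9}$$

We claim that $\Lambda(\gamma^*\sigma)=0$ for every smooth closed 2-form $\sigma$ near $0\in\mathbb C^2$. Write $\sigma=d\alpha$ near $0$. The number $\Lambda(\gamma^*d\alpha)$ depends only on a finite jet of $\alpha$, so we may assume that $\alpha$ has polynomial coefficients in $x,y,\bar x,\bar y$.

Then $\alpha$ is a sum of terms $A\bar\beta$ and $\bar A\beta$, where $A\in\mathbb C[x,y]$ and $\beta$ is a holomorphic polynomial 1-form. Since $\gamma^*d\beta=0$,
$$\gamma^*d(A\bar\beta)=d(A\circ\gamma)\wedge\overline{\gamma^*\beta},\qquad\gamma^*d(\bar A\beta)=-\gamma^*\beta\wedge\overline{d(A\circ\gamma)}.$$
By (8) and (9), $\Lambda$ vanishes on both. This proves the claim.

Applying the claim to $\Omega_{FS}$, we find
$$\Lambda(\gamma^*\omega)=ic\,\big(\tfrac3{11}\big)^2\ne0.$$
Suppose a smooth map $f:C\to(W,\Omega)$ induced $\omega$ on the regular part of $C$. Pulling $\Omega$ back by an extension of $f$ gives a closed form $\sigma$ near the origin. We have $\gamma^*\sigma=\gamma^*\omega$ for small $t\ne0$, and hence also at $t=0$ by continuity. This contradicts the claim. ∎

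**Remark.** In [MS, §4.3], Cartan's formula is applied to the compression homotopy, treated as a smooth homotopy of an ambient neighbourhood. The conclusion drawn is that $\omega$ agrees on the strata with a closed ambient form. The example shows that this step fails for general Whitney stratifications.
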